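\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Mm}{\mathfrak{M}}

\begin{document}

\title{A short proof that finite-variable logics lack the weak Beth property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andr\'eka and N\'emeti proved that the weak Beth definability property
fails in $n$-variable logic for every $n\ge 3$. We give a short proof
that treats all $n$ at once. It uses their parity relation, but it
needs neither a classification of models nor a list of definable
relations. The implicit definition asks for a one-element section of
the relation, and undefinability comes from rotating $n$ cycles.
\end{abstract}

\section{Introduction}

A relation can be defined explicitly, by a formula, or implicitly, as
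the only solution of some conditions. By Beth's theorem, in first-order
logic every implicit definition can be replaced by an explicit one. The
weak Beth property, introduced by Friedman \cite{F}, asks for such a
replacement only when the conditions have \emph{exactly} one solution
in each model of the underlying theory.

For logic with $n$ variables, Beth's theorem fails whenever $n\ge 2$
\cite{ACMNS}. The weak property holds for $n=2$ \cite{AN2} and fails
for all larger $n$. The failure was shown for $n=3$ by Sain and Simon
(see \cite{AN}), and for $n\ge 5$ by Hodkinson \cite{H}, who used the
rigid structures of Gurevich and Shelah \cite{GS}. Andr\'eka and
N\'emeti \cite{AN} then found a counterexample with $2n+1$ elements for
every $n\ge 3$. They show that their theory has only one model, list
the atoms of the algebra of definable relations of this model, and
compute the effect of each quantifier on each atom. They carry this out
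for $n=3$ and indicate the construction for larger $n$.

The proof below does without the classification and without the algebra.
From \cite{AN} we take the relation $R$, which is a checkerboard
colouring of a $3\times2\times\dots\times2$ box, and the axioms saying
that the box has these sides and that both colours occur on each of its
lines. Two observations then suffice. First, the sections of $R$ divide
the side of length three into two parts, so exactly one section is a
singleton. This is our implicit definition. Second, regard the sides of
the box as $n$ disjoint cycles. To consult $R$, a formula must place
its $n$ variables on $n$ different cycles. The variable placed last is
then alone on its cycle, and by rotating that cycle we can make $R$
give either answer.

The second observation is used in the standard back-and-forth argument
for finite-variable logic \cite{B,I}. Hiding information from such
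logics in a parity condition is familiar from \cite{CFI}, and
automorphisms are used to build a two-variable back-and-forth system in
\cite[Lemma~1]{AN2}. No result of these papers is assumed here.

\section{The Main Theorem}

We write $\Ll_n$ for first-order logic with equality and relation
symbols, in which only the variables $v_0,\dots,v_{n-1}$ occur, free or
bound. The letters $x,y,z$ stand for $v_0,v_1,v_2$. An
\emph{assignment} in a model with universe $M$ is a tuple $s\in M^n$,
and a formula is valid in the model if all assignments satisfy it. A
\emph{line} in a product of $n$ sets is a subset obtained by fixing all
coordinates but one and letting the remaining coordinate run through
its factor.

\begin{thm}[Andr\'eka and N\'emeti]\label{main}
Let $n\ge 3$, and let $R,S,D$ be relation symbols of ranks $n,2,1$.
There are finite $\Ll_n$-theories $\Th$, in the language $\{R,S\}$, and
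$\Sigma(D)$, in the language $\{R,S,D\}$, with the following properties.
\begin{description}
\item[(i)] Every model of $\Th$ has exactly one expansion to a model of
$\Sigma(D)$.
\item[(ii)] No $\Ll_n$-formula $\varphi$ in the language $\{R,S\}$
satisfies
\[ \Th\cup\Sigma(D)\models\forall v_0\,[D(v_0)\leftrightarrow\varphi]. \]
\end{description}
\end{thm}

\noindent{\sf Proof.} \emph{The theory.} In formulas, $R$ abbreviates
$R(v_0,\dots,v_{n-1})$. Let $U_i$ be the $i$-th projection of $R$, and
let $T=U_0\times\dots\times U_{n-1}$. These are expressible in $\Ll_n$.
The formula $U_i(v_i)$ is $R$ with all variables except $v_i$
existentially quantified, $U_i(v_j)$ for $j\ne i$ is
$\exists v_i(v_i=v_j\land U_i(v_i))$, and $T$ is
$\bigwedge_{i<n}U_i(v_i)$. The axioms of $\Th$ are the following.
\begin{description}
\item[(a)] $|U_0|\ge 3$, and $|U_i|=2$ for $0<i<n$.
\item[(b)] $S(x,y)\leftrightarrow\neg S(x,z)$ for all distinct
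$x,y,z\in U_0$.
\item[(c)] Each line of $T$ has a point in $R$ and a point outside $R$.
In symbols,
\[ T\to[\,\exists v_i R\ \land\ \exists v_i(T\land\neg R)\,]
\qquad(i<n). \]
\end{description}
Axioms (a) and (b) speak of at most three elements at a time, so they
too can be written in $\Ll_n$. They imply $|U_0|=3$: if $U_0$ had
distinct elements $p,q_1,q_2,q_3$, then the three statements $S(p,q_k)$
would have pairwise different truth values.

\medskip
\emph{The implicit definition.} The \emph{section} of $R$ at an
$(n-1)$-tuple $b$ is the set $R_b=\{a:(a,b)\in R\}$. Let $\Sigma(D)$ say
that $D$ is a section and has exactly one element:
\[ \exists v_1\dots\exists v_{n-1}\forall v_0\,[D(v_0)\leftrightarrow R],
\qquad
\exists y\forall x\,[D(x)\leftrightarrow x=y]. \]
Consider any model of $\Th$, and put $B=U_1\times\dots\times U_{n-1}$.
Sections at tuples outside $B$ are empty, and by (c) those at tuples in
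$B$ are nonempty. If $b,b'\in B$ differ in exactly one place, then
$\{(a,b),(a,b')\}$ is a line for each $a\in U_0$, so (c) gives
$R_{b'}=U_0\setminus R_b$. We can pass between any two members of $B$
by changing one place at a time. Hence there are exactly two nonempty
sections, and they partition $U_0$. Since $|U_0|=3$, exactly one of
them is a singleton. This proves (i).

\medskip
\emph{A model.} Let $(M,S)$ be the disjoint union of directed cycles
$C_0,\dots,C_{n-1}$ of lengths $3,2,\dots,2$. Label the points of $C_0$
by $0,1,2$, and the points of each other cycle by $0,1$. Let $R$
consist of those tuples in $C_0\times\dots\times C_{n-1}$ whose labels
have an odd sum. Both parities occur on every line of this product.
Therefore $U_i=C_i$ for all $i$, and (a) and (c) hold. So does (b), as
$C_0$ is a directed triangle. Thus $\Mm=(M,R,S)$ is a model of $\Th$.

\medskip
\emph{There is no explicit definition.} A \emph{rotation} is a
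permutation of $M$ that turns each cycle by some number of steps,
chosen separately for each cycle. Rotations form a group and preserve
$S$. They act on assignments coordinatewise. An \emph{$R$-atom} is an
atomic $\Ll_n$-formula with relation symbol $R$. For $s,t\in M^n$ write
$s\sim t$ if $t=gs$ for some rotation $g$, and $s$ and $t$ satisfy the
same $R$-atoms. This relation is symmetric. We show, by induction on
the $\Ll_n$-formula $\varphi$, that
\[ \tag{$*$} s\sim t\quad\text{implies}\quad
\bigl(\Mm\models\varphi[s]\iff\Mm\models\varphi[t]\bigr). \]
Atomic formulas and Boolean connectives are immediate. Suppose that
$s\sim t=gs$ and that $s$ satisfies $\exists v_i\psi$. Choose $s'$ that
satisfies $\psi$ and agrees with $s$ outside place $i$. By symmetry and
the induction hypothesis, it is enough to find $t'\sim s'$ that agrees
with $t$ outside place $i$.

If $s'$ misses some cycle, then $gs'$ misses it too. Neither assignment
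satisfies any $R$-atom, so we can take $t'=gs'$.

Otherwise $s'$ has exactly one entry on each of the $n$ cycles. Then
only one $R$-atom can hold at $s'$ or at any rotated copy of $s'$,
namely the atom $\alpha$ whose $k$-th argument is the variable with
value in $C_k$, for each $k<n$. Let $h$ range over the rotations that
agree with $g$ off the cycle of $s'_i$. Since $s'_i$ is the only entry
on that cycle, every $hs'$ agrees with $t$ outside place $i$. As $h$
varies, the tuple that $hs'$ assigns to the arguments of $\alpha$ runs
through a line of $T$. By (c), we can choose $h$ so that $\alpha$ has
the same truth value at $hs'$ as at $s'$. Take $t'=hs'$. This proves
$(*)$.

Now let $D=\{a\}\subseteq C_0$ be the solution of $\Sigma(D)$ in $\Mm$,
and let $a'$ be another point of $C_0$. Constant assignments satisfy no
$R$-atom, so $(a,\dots,a)\sim(a',\dots,a')$. The formula $D(v_0)$
distinguishes these two assignments, while by $(*)$ no $\Ll_n$-formula
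in $R$ and $S$ does. This proves (ii). \hfill$\Box$

\bigskip\bigskip

With one more variable, $D$ has the explicit definition
\[ \exists v_1\dots\exists v_{n-1}\forall v_n\,
[R(v_n,v_1,\dots,v_{n-1})\leftrightarrow v_n=v_0]. \]
The extra variable is needed to say that a section is a singleton. The
implicit definition saves it by giving the section a name. For examples
that need arbitrarily many extra variables, see \cite{H}.

The stronger forms of Theorem~\ref{main} noted in \cite{AN} come with
the same proof. The model $\Mm$ is finite, and the induction for $(*)$
passes through infinite conjunctions. So $D$ has no explicit definition
even in $L^n_{\infty\omega}$, and even over finite models. Moreover, if
we write $S(x,z)$ in (b) as $\exists y(y=z\land S(x,y))$, then the
relation symbols occur in $\Th$ and $\Sigma(D)$ only in the forms
$R(v_0,\dots,v_{n-1})$, $S(v_0,v_1)$ and $D(v_0)$. Thus both theories
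lie in the restricted $n$-variable logic.

Finally, the assumption $n\ge 3$ served only to write down (a) and (b).
The rest of the argument works for $n=2$, where by \cite{AN2} the weak
Beth property holds. What two variables cannot do in this construction
is fix the sides of the box.

\end{document}
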